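\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mbf}{\boldsymbol}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vol}{\langle \mbf{x}\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A Short Proof for Multilinear Averages]{A Short Proof of the Effective Asymptotic Formula for Multilinear Averages of Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman and Mangerel gave an effective local-to-global formula for the average of $\prod_j f_j(L_j(\mbf{n}))$ over a box, where the $f_j$ are multiplicative functions bounded by $1$ and the $L_j$ are affine linear forms. We give a short proof that uses nothing about the primes beyond the estimates of Chebyshev and Mertens. It needs no Tur\'an--Kubilius inequality, no sieve and no count of smooth numbers. It treats equal and unequal moduli together, and it gives a smaller error term under fewer hypotheses. The main terms of the original statement require three corrections, each of which we show to be necessary.
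\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main Theorem}
Fix $k,l \geq 2$ and $A \geq 1$. Throughout, $\mbf{L} = (L_1,\ldots,L_k)$ is a system of affine linear forms
$$L_j(\mbf{n}) = \alpha_{j,0} + \alpha_{j,1}n_1 + \cdots + \alpha_{j,l}n_l$$
whose coefficients are integers in $[0,A]$. Each form is assumed to be \emph{primitive}, meaning that $\gcd(\alpha_{j,1},\ldots,\alpha_{j,l}) = 1$. To a vector $\mbf{x} \in [1,\infty)^l$ we attach
$$\mc{B}(\mbf{x}) := \prod_{r} (0,x_r], \qquad \vol := \prod_r x_r, \qquad x_- := \min_r x_r, \qquad X := 1+\sum_r x_r.$$
We are interested in the averages
$$M(\mbf{x};\mbf{f},\mbf{L}) := \vol^{-1}\sum_{\mbf{n} \in \mc{B}(\mbf{x})} \prod_{1 \leq j \leq k} f_j(L_j(\mbf{n})),$$
where the $f_j : \mb{N} \ra \mb{C}$ are multiplicative and \emph{1-bounded}, i.e., $|f_j| \leq 1$.

Frantzikinakis and Host \cite{FH} determined the asymptotic shape of these averages over cubes by means of higher order Fourier analysis, and Matthiesen \cite{Mat} obtained asymptotic formulae for a class that includes unbounded functions. The main theorem of Klurman and Mangerel \cite[Theorem 1.2]{KM} expresses $M(\mbf{x};\mbf{f},\mbf{L})$ through local factors. Its error term is governed by the distance from each $f_j$ to a twisted character, as measured by
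$$\mb{D}(f,g;y,z) := \Bigg(\sum_{y < p \leq z} \frac{1-\Re f(p)\overline{g(p)}}{p}\Bigg)^{1/2},$$
or by the larger quantity $\mb{D}^{\ast}$ in which the sum runs over all prime powers in $(y,z]$. Our aim is to give a short proof of that theorem. As printed it is not correct in all cases, so we prove it with corrected main terms; Remark \ref{CORR} lists the changes.

We need some notation. For each $j$ let $\chi_j$ be a Dirichlet character modulo $q_j$ and let $t_j \in \mb{R}$. Let $F_j$ be the multiplicative function that equals $f_j(n)\overline{\chi_j(n)}n^{-it_j}$ on powers of primes $p \nmid q_j$, and $1$ on powers of primes $p \mid q_j$. The $p$-adic and Archimedean factors are
$$M_p(\mbf{F},\mbf{L}) := \lim_{N \ra \infty} N^{-l}\sum_{\mbf{n} \in [1,N]^l} \prod_j F_j\big(p^{v_p(L_j(\mbf{n}))}\big), \qquad \mc{I} := \vol^{-1}\int_{\mc{B}(\mbf{x})} \prod_j L_j(\mbf{u})^{it_j}\,d\mbf{u},$$
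where $v_p$ is the $p$-adic valuation. Given $\mbf{a} \in \mb{N}^k$ and residues $b_j$ modulo $q_j$, put
$$\mc{C}(\mbf{a},\mbf{b}) := \{\mbf{n} \in \mb{Z}^l : L_j(\mbf{n}) \equiv a_jb_j \ (\mathrm{mod}\ a_jq_j) \ \forall j\}, \qquad \Xi_{\mbf{a}} := \sum_{\mbf{b} \,:\, \mc{C}(\mbf{a},\mbf{b}) \neq \emptyset}\ \prod_j \chi_j(b_j).$$
Let $R_0(d_1,\ldots,d_k)$ be the density of the subgroup of $\mb{Z}^l$ defined by $d_j \mid L_j(\mbf{n})-L_j(\mbf{0})$ for all $j$. Thus each $\mc{C}(\mbf{a},\mbf{b})$ is either empty or a coset of density $R_0(q_1a_1,\ldots,q_ka_k)$. Lastly, set
$$\theta := \sum_j \theta_j, \qquad \theta_j := \sum_{L_j(\mbf{x}) < p \leq AX} \frac{\Im F_j(p)}{p}.$$
The result is easiest to read in its qualitative form.

\begin{cor}\label{COR}
Fix $A$, $\mbf{f}$ and $\mbf{L}$. Suppose that $q_j = q$ and $\mb{D}(f_j,\chi_jn^{it_j};1,\infty) < \infty$ for all $j$. Then, as $x_- \ra \infty$,
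$$M(\mbf{x};\mbf{f},\mbf{L}) = e^{-i\theta}\,\mc{I}\Bigg(\sum_{\rad(a_j)\mid q\ \forall j} R_0(q\mbf{a})\,\Xi_{\mbf{a}}\prod_j \frac{f_j(a_j)}{a_j^{it_j}}\Bigg)\prod_{\substack{p \leq AX \\ p \nmid q}} M_p(\mbf{F},\mbf{L}) + o(1).$$
\end{cor}

To allow arbitrary moduli, let $h_j := (f_j(n)n^{-it_j}) \ast (\mu\chi_j)$. This function is multiplicative, $|h_j(p^{\nu})| \leq 2$, and $h_j(a) = f_j(a)a^{-it_j}$ whenever $\rad(a) \mid q_j$. Call a finite set $S$ of primes \emph{admissible} if it contains every prime factor of $q_1\cdots q_k$, and for such $S$ put
$$\mf{S}(S) := \sum_{\substack{\mbf{a} \in \mb{N}^k \\ p \mid a_1\cdots a_k \Rightarrow p \in S}} R_0(q_1a_1,\ldots,q_ka_k)\,\Xi_{\mbf{a}}\prod_j h_j(a_j).$$

\begin{thm}\label{MAIN}
Let $\max\{2,q_1,\ldots,q_k\} \leq y \leq X$, and let $S$ be any admissible set of primes not exceeding $AX$. Then
$$M(\mbf{x};\mbf{f},\mbf{L}) = e^{-i\theta}\,\mc{I}\,\mf{S}(S)\prod_{\substack{p \leq AX \\ p \notin S}} M_p(\mbf{F},\mbf{L}) + O_{k,l}(\mc{E}),$$
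where, with $T := 1+\sum_j |t_j|$,
$$\mc{E} := \sum_{1 \leq j \leq k} \mb{D}(f_j,\chi_jn^{it_j};y,AX) + \frac{1}{\sqrt{y}} + \frac{A + Te^{2ky/\log y}}{x_-}.$$
\end{thm}

\begin{rem}\label{COMP}
The two formulae of \cite[Theorem 1.2]{KM} correspond to two choices of $S$. For the first, all $q_j$ equal $q$ and $S$ consists of the primes dividing $q$; this gives the main term of Corollary \ref{COR}. For the second, $S$ consists of all primes up to $y$. Write the $j$th summation variable as $a_jd_j$, with $\rad(a_j) \mid q_j$ and $(d_j,q_j) = 1$. Since $h_j(d_j) = \chi_j(d_j)(\mu \ast F_j)(d_j)$, the substitution $b_j \mapsto d_jb_j$ gives
\begin{equation}\label{SECOND}
\mf{S}(S) = \sum_{\rad(a_j) \mid q_j\ \forall j}\ \prod_j \frac{f_j(a_j)}{a_j^{it_j}} \sum_{\substack{p \mid d_j \Rightarrow p \leq y \\ (d_j,q_j) = 1\ \forall j}} R_0(q_1a_1d_1,\ldots,q_ka_kd_k)\,\Xi_{\mbf{a},\mbf{d}}\prod_j (\mu \ast F_j)(d_j).
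\end{equation}
Here $\Xi_{\mbf{a},\mbf{d}}$ is the sum $\Xi_{\mbf{a}}$ restricted to those $\mbf{b}$ for which some $\mbf{n} \in \mc{C}(\mbf{a},\mbf{b})$ has $a_jd_j \mid L_j(\mbf{n})$ for all $j$.

In \cite{KM} the forms are pairwise independent, the characters are primitive, and $\mbf{x}$ is ``$(A,B)$-appropriate'' for some $B>0$, which entails $x_- \geq \max\{3,(\log \max_r x_r)^B\}$. Theorem \ref{MAIN} needs none of these assumptions. The main terms in \cite{KM} carry a factor $1+O(1/\log y)$, and the additive error there is
\begin{equation}\label{OLD}
\sum_j \mb{D}^{\ast}(f_j,\chi_jn^{it_j};y,AX) + \frac{1}{(\log X)^{\min\{1,B/2\}}} + \frac{(\log y)^2}{\sqrt{y}} + \frac{A + e^{3ky/\log y}\prod_j \max\{1,|t_j|\}}{x_-},
\end{equation}
with some terms enlarged by factors depending on the moduli. Comparing term by term, we see that $\mc{E}$ is at most a constant multiple of \eqref{OLD}. The degenerate range $1<y<2$, which \cite{KM} allows when every $q_j = 1$, is covered in Remark \ref{SMALLY}.
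\end{rem}

\begin{rem}\label{CORR}
Our main terms differ from those printed in \cite{KM} in exactly three respects. Section \ref{EX} gives a counterexample to the printed statement for each.

i) The first formula of \cite{KM} has the density of the conditions $qa_j \mid L_j(\mbf{n})$ in place of $R_0(q\mbf{a})$. The two agree for homogeneous forms.

ii) The second formula of \cite{KM} has $\Xi_{\mbf{a}}$ in place of $\Xi_{\mbf{a},\mbf{d}}$ in \eqref{SECOND}. By the Chinese Remainder Theorem, the two agree if the forms are homogeneous and all $q_j$ have the same prime factors.

iii) The factor $e^{-i\theta}$ is absent from \cite{KM}. It cancels the effect of primes that are too large to divide any value of $L_j$ on the box. We have $\theta_j = 0$ if $F_j$ is real. We may also omit $\theta_j$ if $L_j(\mbf{x}) \geq X^c$ for a fixed $c>0$. Indeed, either $\mc{E} \geq 1$ and the estimate is trivial, or $x_- \geq \max\{A,y\}$ and Cauchy--Schwarz gives $\theta_j^2 \leq 2\mc{E}^2\sum_{X^c < p \leq X^2} 1/p \ll_c \mc{E}^2$.

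In particular, the printed statement holds verbatim for homogeneous forms and a common modulus, provided that the box is a cube or the $F_j$ are real. These are the settings of the applications in \cite{KM}.
\end{rem}

\subsection{The Method and Earlier Work}
Like \cite{KM}, we follow Klurman \cite{Klu} in factoring $f_j$ at $y$ and showing that the part coming from the large primes is nearly constant. Estimates of this kind are well known; see \cite[Proposition 2.3]{Klu}, \cite[Lemma 2.5]{KMPT} and \cite[Lemma 5.3]{FLR}. They are usually proved by passing to an additive function, applying the Tur\'an--Kubilius inequality and exponentiating. In one variable, \cite[Theorem 4.1]{KMT} reaches much larger $y$ with the help of the fundamental lemma of the sieve.

We work with the multiplicative function itself. In Kubilius' model, where the valuations $v_p$ are independent, its concentration is a one-line variance bound of Efron--Stein type. That bound is used twice. It compares $\prod_p M_p$ with a product of one-dimensional means, with no analysis of the forms modulo $p$. It also transfers to the integers, once a single prime power is removed using $\log m = \sum_{p^{\nu}\| m} \log p^{\nu}$. This use of the logarithm goes back to Chebyshev and is standard in upper bounds for multiplicative functions (see \cite[Chapter III.3]{Ten}). The idea of majorizing the integers by the independent model is due to Ruzsa \cite{Ruz}, who applied it to additive functions. The description of a uniform integer as a harmonically distributed integer times one prime underlies Arratia's coupling \cite{Arr}.

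For the small primes we use the path argument familiar from discrete Poincar\'e inequalities. Together with a truncation that preserves 1-boundedness, it replaces the lattice point count, the partial summation in $l$ variables, the smooth number estimate and Rankin's trick in \cite{KM}.

\section{Auxiliary Results}
Implied constants may depend on $k$ and $l$ only. Let $\Pi(z)$ be the number of prime powers up to $z$. We use the estimates of Chebyshev and Mertens in the forms
$$\Pi(z) \leq (\log 4 + o(1))\frac{z}{\log z}, \qquad \prod_{p \leq z}\Big(1-\frac{1}{p}\Big)^{-1} \ll \log z \qquad (z \geq 2).$$
The first gives $\sum_{p^{\nu} \leq z} \log p^{\nu} \ll z$ and hence $\sum_{p^{\nu} \leq z} (\log p^{\nu})^2/p^{\nu} \ll (\log z)^2$. We also use the telescoping bound
\begin{equation}\label{TELE}
\Big|\prod_i z_i - \prod_i z_i'\Big| \leq \sum_i |z_i-z_i'| \qquad (|z_i|,|z_i'| \leq 1).
\end{equation}

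Let $\widehat{\mb{Z}} := \prod_p \mb{Z}_p$, and let $\mbf{\xi}$ be a uniform (i.e., Haar distributed) random element of $\widehat{\mb{Z}}^l$. Its $p$-adic components are independent, and a periodic function $\Phi$ on $\mb{Z}^l$ has mean value $\mb{E}\,\Phi(\mbf{\xi})$. By primitivity, each $L_j(\mbf{\xi})$ is uniform in $\widehat{\mb{Z}}$. Moreover,
\begin{equation}\label{MP}
M_p(\mbf{F},\mbf{L}) = \mb{E}\prod_j F_j\big(p^{v_p(L_j(\mbf{\xi}))}\big),
\end{equation}
since capping the valuations at $\nu$ yields a periodic function and alters either side by $O(p^{-\nu})$.

We consider only elements $m \in \widehat{\mb{Z}}$ whose valuations are all finite; these include the positive integers and have full measure. For a finite set $S$ of primes we write $[m]_S := \prod_{p \in S} p^{v_p(m)}$, and we write $[m]_z$ when $S$ is the set of primes up to $z$.

\subsection{Concentration}
For a 1-bounded multiplicative function $H$, put
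$$\mf{P}(H;z) := \prod_{p \leq z}\Big(1-\frac{1}{p}\Big)\sum_{\nu \geq 0}\frac{H(p^{\nu})}{p^{\nu}}, \qquad \Delta(H;z) := \Bigg(\sum_{p \leq z}\sum_{\nu \geq 1}\frac{1-\Re H(p^{\nu})}{p^{\nu}}\Bigg)^{1/2}.$$

\begin{lem}\label{CONC}
Let $z \geq 2$, $\mf{P} := \mf{P}(H;z)$ and $\Delta := \Delta(H;z)$, and let $\eta$ be uniform in $\widehat{\mb{Z}}$. Then
$$\text{\rm i)}\ \ \mb{E}\,\big|H([\eta]_z) - \mf{P}\big| \leq \sqrt{2}\,\Delta; \qquad\quad \text{\rm ii)}\ \ \frac{1}{z}\sum_{m \leq z} |H(m)-\mf{P}| \ll \Delta + \frac{1}{\sqrt{z}}.$$
\end{lem}
\begin{proof}
The factor of $\mf{P}$ at $p$ is $\lambda_p := \mb{E}\,H(p^{v_p(\eta)})$. By independence, $H([\eta]_z)$ has mean $\mf{P}$, so its variance is at most
$$1-\prod_{p \leq z}|\lambda_p|^2 \leq \sum_{p \leq z}(1-|\lambda_p|^2) \leq 2\sum_{p \leq z}(1-\Re\lambda_p) \leq 2\Delta^2.$$
This proves i).

Put $\phi(m) := |H(m)-\mf{P}|$. For each $a \leq z$, the event $[\eta]_z = a$ has probability $a^{-1}\prod_{p \leq z}(1-1/p)$. Hence i) implies that $\sum_{a \leq z}\phi(a)/a \ll \Delta\log z$. If $m = ap^{\nu}$ with $p \nmid a$, then $\phi(m) \leq \phi(a) + |1-H(p^{\nu})|$. Multiplying by $\log p^{\nu}$, and summing over $p^{\nu}\| m$ and $m \leq z$, we get
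$$\sum_{m \leq z}\phi(m)\log m \leq \sum_{a \leq z}\phi(a)\sum_{p^{\nu} \leq z/a}\log p^{\nu} + z\sum_{p^{\nu} \leq z}\frac{|1-H(p^{\nu})|\log p^{\nu}}{p^{\nu}} \ll \Delta z\log z.$$
Here we used Chebyshev's bound in the first term, and Cauchy--Schwarz with $|1-H|^2 \leq 2(1-\Re H)$ in the second. As $\log m \geq \frac{1}{2}\log z$ for $m > \sqrt{z}$, and $\phi(m) \leq 2$ for the remaining $m$, ii) follows.
\end{proof}

\subsection{Two Counting Lemmata}
The first lemma reduces upper bounds along a form to upper bounds in one variable, uniformly in $A$.

\begin{lem}\label{FIBRE}
Let $L$ be one of the forms $L_j$, and suppose that $x_- \geq A$. Then for any $\phi : \mb{N} \ra [0,\infty)$,
$$\vol^{-1}\sum_{\mbf{n} \in \mc{B}(\mbf{x})}\phi(L(\mbf{n})) \ll \frac{1}{L(\mbf{x})}\sum_{m \leq L(\mbf{x})}\phi(m).$$
\end{lem}
\begin{proof}
Write $L(\mbf{n}) = \alpha_0+\sum_s \alpha_sn_s$ and choose $r \geq 1$ to maximize $\alpha_rx_r$. Since $\alpha_0 \leq x_- \leq \alpha_rx_r$, we have $L(\mbf{x}) \leq (l+1)\alpha_rx_r$. A solution of $L(\mbf{n}) = m$ is determined by $(n_s)_{s \neq r}$, and these coordinates satisfy $\sum_{s \neq r}\alpha_sn_s \equiv m-\alpha_0 \pmod{\alpha_r}$. By primitivity, this congruence holds for a proportion $1/\alpha_r$ of the points of any cube of side $\alpha_r$ in $\mb{Z}^{l-1}$. Rounding each $x_s$ up to a multiple of $\alpha_r$ at most doubles it. Thus each $m$ is represented at most $2^{l-1}\vol/(\alpha_rx_r) \ll \vol/L(\mbf{x})$ times.
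\end{proof}

The second lemma says that a slowly varying weight is equidistributed among the cosets of any lattice. Let $\mbf{e}_1,\ldots,\mbf{e}_l$ be the standard basis of $\mb{Z}^l$. For a finitely supported $W : \mb{Z}^l \ra \mb{C}$ and a set $C \subseteq \mb{Z}^l$, put
$$W(C) := \sum_{\mbf{n} \in C}W(\mbf{n}), \qquad V(W) := \sum_{1 \leq r \leq l}\ \sum_{\mbf{n} \in \mb{Z}^l}|W(\mbf{n}+\mbf{e}_r)-W(\mbf{n})|.$$

\begin{lem}\label{COSET}
If $C$ is a coset of a subgroup of finite index $I$ in $\mb{Z}^l$, then
$$|W(C) - I^{-1}W(\mb{Z}^l)| \leq V(W).$$
\end{lem}
\begin{proof}
Joining each coset $D$ to $D+\mbf{e}_1,\ldots,D+\mbf{e}_l$ gives a connected graph. A shortest path from $C$ to a coset $C'$ repeats no edge, so
$$|W(C)-W(C')| \leq \sum_r\sum_D|W(D+\mbf{e}_r)-W(D)| \leq V(W).$$
Now average over $C'$.
\end{proof}

\subsection{The Local Factors}
By definition, $f_j(n)n^{-it_j} = (h_j \ast \chi_j)(n)$. Hence, if $d$ is a positive integer dividing $m \in \widehat{\mb{Z}}$, then
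\begin{equation}\label{CONV}
g_j(m;d) := f_j(d)d^{-it_j}\chi_j(m/d) = \sum_{a \mid d}h_j(a)\chi_j(m/a).
\end{equation}
Clearly $|g_j| \leq 1$. Sorting by the residues of $L_j(\mbf{n})/a_j$ modulo $q_j$, we also have
\begin{equation}\label{SORT}
\prod_j 1_{a_j \mid L_j(\mbf{n})}\,\chi_j\big(L_j(\mbf{n})/a_j\big) = \sum_{\mbf{b}} 1_{\mc{C}(\mbf{a},\mbf{b})}(\mbf{n})\prod_j\chi_j(b_j).
\end{equation}
This periodic function has mean value $R_0(q_1a_1,\ldots,q_ka_k)\,\Xi_{\mbf{a}}$.

\begin{lem}\label{LOCAL}
Let $S$ be admissible and put $G_{j,S}(m) := g_j(m;[m]_S)$. Then the series $\mf{S}(S)$ converges absolutely, and
$$\mf{S}(S) = \mb{E}\prod_j G_{j,S}(L_j(\mbf{\xi})), \qquad \mf{S}(S \cup \{p\}) = \mf{S}(S)M_p(\mbf{F},\mbf{L}) \quad (p \notin S).$$
\end{lem}
\begin{proof}
For the first identity, expand the product by \eqref{CONV} and take expectations term by term using \eqref{SORT}. The interchange and the absolute convergence follow from the bound $\sum_{a \mid [m]_S}|h_j(a)| \leq \prod_{p \in S}(1+2v_p(m))$, because each $v_p(L_j(\mbf{\xi}))$ has finite moments of all orders.

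For the second, note that $G_{j,S \cup \{p\}}(m) = G_{j,S}(m)F_j(p^{v_p(m)})$, and that $G_{j,S}(m)$ depends only on the components of $m$ at the primes of $S$. The claim follows from independence and \eqref{MP}.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}
By Lemma \ref{LOCAL}, the main term has modulus at most $1$ and does not depend on $S$. We take $S$ to be the set of primes up to $y$. We may assume that $x_- \geq \max\{A,y\}$, since otherwise $\mc{E} \geq 1$ and there is nothing to prove. Then $N_j := L_j(\mbf{x})$ lies in $[y,AX]$.

Let $H_j$ be the multiplicative function that equals $F_j$ on powers of primes $p>y$, and $1$ on powers of primes $p \leq y$. Then
\begin{equation}\label{FACT}
f_j(m) = m^{it_j}G_{j,S}(m)H_j(m) \qquad (m \in \mb{N}).
\end{equation}
Put $\mf{P}_j := \mf{P}(H_j;N_j)$ and $\Delta_j := \Delta(H_j;AX)$. The terms with $\nu \geq 2$ contribute $O(1/y)$ to $\Delta_j^2$, so $\Delta_j \ll \mc{E}$.

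\medskip\noindent\emph{Step 1: Reduction to a periodic function.}
Let $Q$ be the least common multiple of the positive integers up to $y$, and put $G_j^{\ast}(m) := g_j(m;\gcd(m,Q))$. This agrees with $G_{j,S}(m)$ unless $p^{v_p(Q)+1} \mid m$ for some $p \leq y$. Both in $[1,N_j]$ and in $\widehat{\mb{Z}}$, the proportion of such $m$ is at most
\begin{equation}\label{EXC}
\sum_{p \leq y}p^{-v_p(Q)-1} \leq \sum_{n \geq 1}\min\{y^{-1},n^{-2}\} \ll y^{-1/2}.
\end{equation}
Thus \eqref{FACT} and Lemma \ref{CONC} ii) give
$$\frac{1}{N_j}\sum_{m \leq N_j}\big|f_j(m) - \mf{P}_j\,m^{it_j}G_j^{\ast}(m)\big| \ll \Delta_j + y^{-1/2} \ll \mc{E}.$$
Write $w(\mbf{u}) := \prod_j L_j(\mbf{u})^{it_j}$ and $\Phi(\mbf{n}) := \prod_j G_j^{\ast}(L_j(\mbf{n}))$. By \eqref{TELE} and Lemma \ref{FIBRE},
\begin{equation}\label{ONE}
M(\mbf{x};\mbf{f},\mbf{L}) = \mf{P}_1\cdots\mf{P}_k\,\vol^{-1}\sum_{\mbf{n} \in \mc{B}(\mbf{x})}w(\mbf{n})\Phi(\mbf{n}) + O(\mc{E}).
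\end{equation}
Also, \eqref{EXC} and Lemma \ref{LOCAL} show that $\mb{E}\,\Phi(\mbf{\xi}) = \mf{S}(S) + O(y^{-1/2})$.

\medskip\noindent\emph{Step 2: The small primes and the Archimedean factor.}
Let $\mc{B}' := \prod_r(\lceil x_r/y\rceil,\lfloor x_r\rfloor]$. Since $x_- \geq y$, the set $\mc{B}(\mbf{x}) \setminus \mc{B}'$ has volume $O(\vol/y)$ and contains $O(\vol/y)$ lattice points. The coefficients of the forms are non-negative, so on $\mc{B}'$ we have
$$\Big|\frac{\partial w}{\partial u_r}\Big| \leq \sum_j\frac{|t_j|\alpha_{j,r}}{L_j(\mbf{u})} \leq \frac{T}{u_r} \leq \frac{yT}{x_-}.$$
Let $W(\mbf{n}) := w(\mbf{n})/\vol$ for $\mbf{n} \in \mc{B}'$, and $W(\mbf{n}) := 0$ otherwise. Then
$$V(W) \ll \frac{yT}{x_-}, \qquad W(\mb{Z}^l) = \mc{I} + O\Big(\frac{1}{y}+\frac{yT}{x_-}\Big).$$
For the first estimate, note that only $O(\vol/x_-)$ pairs $\{\mbf{n},\mbf{n}+\mbf{e}_r\}$ have exactly one point in $\mc{B}'$. For the second, divide $\mc{B}'$ into unit cubes.

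By \eqref{CONV} and \eqref{SORT},
$$\Phi = \sum_{a_1,\ldots,a_k \mid Q}\ \sum_{\mbf{b}}\Big(\prod_j h_j(a_j)\chi_j(b_j)\Big)1_{\mc{C}(\mbf{a},\mbf{b})}.$$
The sum $K$ of the absolute values of the coefficients satisfies
$$K \leq q_1\cdots q_k\prod_{p \leq y}(1+2v_p(Q))^k \leq y^k3^{k\Pi(y)}.$$
As $\log 3\cdot\log 4 < 2$, we have $yK \ll e^{2ky/\log y}$. Applying Lemma \ref{COSET} to each non-empty $\mc{C}(\mbf{a},\mbf{b})$, we obtain
\begin{equation}\label{TWO}
\vol^{-1}\sum_{\mbf{n} \in \mc{B}(\mbf{x})}w(\mbf{n})\Phi(\mbf{n}) = W(\mb{Z}^l)\,\mb{E}\,\Phi(\mbf{\xi}) + O\Big(\frac{1}{y}+KV(W)\Big) = \mc{I}\,\mf{S}(S) + O(\mc{E}).
\end{equation}

\medskip\noindent\emph{Step 3: The large primes.}
By \eqref{MP} and independence, followed by \eqref{TELE} and Lemma \ref{CONC} i),
$$\prod_{y < p \leq AX}M_p(\mbf{F},\mbf{L}) = \mb{E}\prod_j H_j\big([L_j(\mbf{\xi})]_{AX}\big) = \prod_j\mf{P}(H_j;AX) + O\Big(\sum_j \Delta_j\Big).$$
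For $N_j < p \leq AX$, the factor of $\mf{P}(H_j;AX)$ at $p$ is
$$1+\frac{F_j(p)-1}{p}+O\Big(\frac{1}{p^2}\Big) = e^{i\Im F_j(p)/p} + O\Big(\frac{1-\Re F_j(p)}{p}+\frac{1}{p^2}\Big).$$
By \eqref{TELE}, it follows that $\mf{P}(H_j;AX) - e^{i\theta_j}\mf{P}_j \ll \min\{1,\Delta_j^2\}+1/N_j \ll \mc{E}$. Hence
\begin{equation}\label{THREE}
\mf{P}_1\cdots\mf{P}_k = e^{-i\theta}\prod_{y < p \leq AX}M_p(\mbf{F},\mbf{L}) + O(\mc{E}).
\end{equation}
Inserting \eqref{TWO} and \eqref{THREE} into \eqref{ONE} proves Theorem \ref{MAIN}, as all of the factors have modulus at most $1$. Corollary \ref{COR} follows on taking $y = \log x_-$. \qed

\begin{rem}\label{SMALLY}
Suppose that $1<y<2$, that every $q_j = 1$, and that $\mbf{x}$ is $(A,B)$-appropriate. The same proof then gives the error term \eqref{OLD}. Here $S = \emptyset$ and $G_{j,S} = G_j^{\ast} = \Phi = K = 1$, so Step 1 has no exceptional set. Bounding the prime powers beyond $AX$ as in \eqref{EXC} gives $\Delta_j \ll \mb{D}^{\ast}(f_j,n^{it_j};y,AX)+X^{-1/4}$. In the assumption $x_- \geq y$ and in the definition of $\mc{B}'$, replace $y$ by $(\log y)^{-2}$, which exceeds $2$. The total error is then
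$$\ll \sum_j\Delta_j + x_-^{-1/2} + (\log y)^2 + \frac{A+T(\log y)^{-2}}{x_-}.$$
This is dominated by \eqref{OLD}, since $x_-^{-1/2} \ll (\log X)^{-\min\{1,B/2\}}$.
\end{rem}

\section{Necessity of the Corrections}\label{EX}
The following examples correspond to the three parts of Remark \ref{CORR}; the proof above does not depend on them. In each we take $l = A = 2$, $B = 1$, all $t_j = 0$ and $y = \log N$, and we let $N \ra \infty$ through the integers. The hypotheses of \cite[Theorem 1.2]{KM} then hold, and its error term is $o(1)$. Let $\chi$ be the non-principal character modulo $3$.

\medskip\noindent i) \emph{Inhomogeneous forms.}
Take $\mbf{x} = (N,N)$, $\mbf{L} = (n_1,n_2,n_1+n_2+1)$ and $f_j = \chi_j = \chi$ for all $j$. Summing over the nine classes modulo $3$ shows that $M(\mbf{x};\mbf{f},\mbf{L}) \ra -1/3$. The three forms are never all divisible by $3$, so the first printed main term is $0$. In Theorem \ref{MAIN} only $\mbf{a} = (1,1,1)$ contributes, and it gives $R_0(3,3,3)\,\Xi_{\mbf{a}} = \frac{1}{9}\cdot(-3)$.

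\medskip\noindent ii) \emph{Unequal moduli.}
Take $\mbf{x} = (N,N)$, $\mbf{L} = (n_1,n_2,n_1+n_2)$ and $\mbf{f} = (\chi,\chi,\chi^2)$, with $\chi_1 = \chi_2 = \chi$ and $q_3 = 1$. Then $M(\mbf{x};\mbf{f},\mbf{L}) \ra 2/9$. In the second printed main term only $\mbf{a} = (1,1,1)$ can contribute, and $\Xi_{(1,1,1)} = (\sum_b\chi(b))^2 = 0$. In Theorem \ref{MAIN}, the term $\mbf{a} = (1,1,3)$ supplies the missing $R_0(3,3,3)\,\Xi_{\mbf{a}}\,h_3(3) = \frac{1}{9}\cdot(-2)\cdot(-1)$.

\medskip\noindent iii) \emph{Skew boxes.}
Take $\mbf{x} = (N,N^{\log N})$, $\mbf{L} = (n_1,n_2)$, $q_1 = q_2 = 1$ and $f_2 = 1$. By Mertens' theorem, $\sigma := \sum_{N < p \leq AX}1/p \ra \infty$. Let $f_1$ be completely multiplicative, with $f_1(p) = e^{i\pi/\sigma}$ for $N < p \leq AX$ and $f_1(p) = 1$ otherwise. Then $\mb{D}^{\ast}(f_1,1;y,AX)^2 \ll 1/\sigma+1/N = o(1)$. Since $f_1 = 1$ on $[1,N]$, we have $M(\mbf{x};\mbf{f},\mbf{L}) \ra 1$. However, both printed main terms equal
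$$\prod_{N < p \leq AX}\Big(1+\frac{e^{i\pi/\sigma}-1}{p}+O\Big(\frac{1}{p^2}\Big)\Big) = \exp\big(\sigma(e^{i\pi/\sigma}-1)+o(1)\big) \ra -1.$$
Here $\theta = \sigma\sin(\pi/\sigma) \ra \pi$, so the factor $e^{-i\theta}$ restores the correct sign.

\end{document}
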